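\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title[Boundary continuity without growth conditions]{Boundary continuity for convex variational integrals \\ in nonconvex domains, \\ without growth conditions from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet problem for $\int_\Omega F(\nabla u)$, with $F$ convex and superlinear, is known to have a continuous solution when the datum is continuous and $\Omega$ is convex. For nonconvex domains, the available results ask that $F$ be radial or that its growth be controlled from above.

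We solve the continuity problem in the plane: for every convex superlinear $F$ and every Lipschitz domain, all minimizers attain a continuous datum at every boundary point.

In $\R^n$, we prove the same conclusion at the points where the complement of the domain contains a set $\{x_n\le -C|x'|^m\}$. The exponent $m=n$ works for every $F$. The exponent $m=n-1$ works under a mild lower bound on the convexity of $F$, and cannot be lowered. Under this bound, smooth domains therefore guarantee continuity exactly when $n\le3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Convexity and superlinearity of $F$ are all that the direct method needs in order to minimize
$$ I(u):=\int_\Omega F(\nabla u)\,dx$$
among scalar functions with given boundary values. The solution takes these values only in the Sobolev sense. A basic question is whether the same two assumptions make it take them continuously.

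For convex domains, this question belongs to the Hilbert--Haar theory, in which affine functions and related explicit solutions serve as barriers. After the work of Clarke~\cite{Cla05}, continuity up to the boundary was studied by Bousquet, Mariconda and Treu~\cite{BMT08, MT09, Bou10}. In particular, it is proved in~\cite{Bou10} that a continuous minimizer exists if $\Omega$ is convex, $F$ is convex and superlinear, and the datum is continuous.

Without convexity of the domain, two routes have been followed. If $F$ depends only on $|\nabla u|$, radial barriers are available outside a ball: see~\cite{Bou11} for continuity and~\cite{BBM18, BMSV18} for Lipschitz bounds. If $F$ is comparable from above and below with a power, or with a suitable Orlicz function, De Giorgi's method and capacity estimates apply: see e.g.~\cite{DG15, Kar19}.

Neither route covers a general anisotropic integrand. To the best of our knowledge, the question has remained open for such integrands even when $\Omega$ is a planar annulus and the datum is smooth. This is the problem that we consider here.

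\subsection{Main results}
Throughout the paper, $n\ge2$, the set $\Omega\subset\R^n$ is open and bounded, and
\begin{equation}\label{F}
F:\R^n\to\R \text{ is convex,}\qquad \lim_{|p|\to\infty}\frac{F(p)}{|p|}=+\infty .
\end{equation}
We do not assume that $F$ is smooth, strictly convex, even, or doubling. The datum is a function $\varphi\in W^{1,1}(\Omega)\cap C(\overline\Omega)$. Points are written as $x=(x',x_n)\in\R^{n-1}\times\R$.

\begin{definition}
A minimizer is a function $u\in\varphi+W^{1,1}_0(\Omega)$ with $I(u)<+\infty$ and $I(u)\le I(v)$ for all $v\in\varphi+W^{1,1}_0(\Omega)$. It attains the datum at $x_0\in\partial\Omega$ if
$$\lim_{\delta\to0}\ \esssup_{\Omega\cap B_\delta(x_0)}|u-\varphi(x_0)|=0 .$$
\end{definition}

Minimizers exist as soon as one competitor has finite energy, for instance if $\varphi$ is Lipschitz. The geometry of the domain enters through the following notion.

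\begin{definition}
Let $m\ge1$. We say that $\Omega$ has exterior contact of order $m$ at $x_0\in\partial\Omega$ if, after a rigid motion taking $x_0$ to the origin, there are $C_0$, $R>0$ such that
\begin{equation}\label{CONTACT}
\Omega\cap B_R\subseteq\{x_n>-C_0|x'|^m\}.
\end{equation}
\end{definition}

Order $1$ is the exterior cone condition, and order $2$ is the exterior ball condition. A convex domain has contact of every order. In the plane, a cone is enough for all integrands:

\begin{theorem}[Continuity in the plane]\label{THM:2}
Let $n=2$ and let $F$ satisfy~\eqref{F}. If $\Omega$ has an exterior cone at $x_0\in\partial\Omega$, then every minimizer attains the datum at $x_0$.
\end{theorem}

To state the result in higher dimension, we set
$$ \cZ(s):=\inf\big\{F(0)-F(p)+z\cdot p\ :\ |p|\ge s,\ z\in\partial F(p)\big\}\ge0$$
and we consider the condition
\begin{equation}\label{H}
\int_1^{\infty}\frac{\cZ(s)}{s^2}\,ds=+\infty .
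\end{equation}

\begin{theorem}[Continuity in higher dimension]\label{THM:N}
Let $n\ge3$, let $F$ satisfy~\eqref{F}, and let $x_0\in\partial\Omega$. Suppose that either
\begin{enumerate}
\item[(i)] $\Omega$ has exterior contact of order $n-1$ at $x_0$ and~\eqref{H} holds, or
\item[(ii)] $\Omega$ has exterior contact of order $n$ at $x_0$.
\end{enumerate}
Then every minimizer attains the datum at $x_0$.
\end{theorem}

Let us comment on~\eqref{H}. If $|\nu|=1$ and $f(s):=F(s\nu)$, then for almost every $s>0$
$$\frac{d}{ds}\,\frac{f(s)-f(0)}{s}=\frac{f(0)-f(s)+sf'(s)}{s^2},$$
and the last numerator is nondecreasing in $s$. So superlinearity already gives the divergence in~\eqref{H} along each ray, and~\eqref{H} only asks for it to be uniform in the direction. In particular, all radial integrands as in~\eqref{F} satisfy~\eqref{H}.

The condition is preserved when an arbitrary convex function is added to $F$, so it places no restriction on the growth from above or on the anisotropy. It holds in each of the following cases:
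\begin{itemize}
\item $F$ is the sum of a convex function and a radial, convex, superlinear one;
\item $F\in C^2$ and $D^2F(p)\ge c(1+|p|)^{-1}\,\mathrm{Id}$, which includes the usual $(p,q)$-elliptic integrands with any gap between the exponents;
\item $F(2p)\ge(2+c)F(p)$ for large $|p|$, as for $\sum_i|p_i|^{q_i}$ with arbitrary $q_i>1$.
\end{itemize}
Here $c>0$, and in the last two cases $\cZ(s)$ grows at least linearly.

Theorems~\ref{THM:2} and~\ref{THM:N} give global continuity in the physical dimensions.

\begin{corollary}\label{COR}
Let $F$ satisfy~\eqref{F}, and suppose that some competitor has finite energy. Assume that either $n=2$ and $\Omega$ is Lipschitz, or $n=3$, $\Omega$ has an exterior ball at every boundary point and~\eqref{H} holds.

Then there are a largest and a smallest minimizer, and both belong to $C(\overline\Omega)$. In particular, if $F$ is strictly convex, the unique minimizer belongs to $C(\overline\Omega)$.
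\end{corollary}

For completeness, we also check that the order $n-1$ in Theorem~\ref{THM:N}(i) is exact.

\begin{theorem}[Discontinuity below the critical order]\label{THM:EX}
Let $n\ge3$ and $1\le m<n-1$. Take $\alpha>1$ and $\beta$ with $m\alpha<\beta<n-1$, and let
$$F(p):=(1+p_n^2)^{\alpha/2}+(1+|p'|^2)^{\beta/2}.$$
Then there are a bounded domain $\Omega$, which coincides with $\{x_n>-|x'|^m\}$ near the origin and is smooth elsewhere, and $\varphi\in C^\infty(\R^n)$, such that the minimizer does not attain the datum at the origin.
\end{theorem}

This integrand satisfies~\eqref{F} and~\eqref{H}. Hence Theorem~\ref{THM:2} does not extend to $n\ge3$, and Corollary~\ref{COR} fails for smooth domains when $n\ge4$. The example is an anisotropic version of Lebesgue's spine, and it uses integrands of the kind introduced by Giaquinta~\cite{Gia87} and Marcellini~\cite{Mar91}.

We do not know whether~\eqref{H} can be removed from Theorem~\ref{THM:N}(i). For arbitrary integrands and $n\ge3$, our results place the critical order between $n-1$ and $n$.
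\medskip

The proofs of continuity use a barrier which is not explicit, but is itself a minimizer. If no translate of it controls $u$ at the boundary point, then a whole range of its level sets is trapped in a cusp $\{|x_n|\le K|x'|^m\}$. We show that this is incompatible with an $L^1$ bound on the energy-momentum tensor.

The technique of excluding a boundary jump through a divergent first variation in such a cusp appears, for nonlocal minimal surfaces, in~\cite{DSV23}. We also use Noether's conservation law, and the familiar device of obtaining integrability of a stress from Fenchel's inequality (compare~\cite{DM09}). The passage from boundary to interior continuity is the Haar--Rad\'o translation argument, see~\cite{MT11}.

Section~\ref{S2} contains the proofs of Theorems~\ref{THM:2} and~\ref{THM:N} and of Corollary~\ref{COR}. Theorem~\ref{THM:EX} is proved in Section~\ref{S3}.

\section{Proofs of Theorems~\ref{THM:2} and~\ref{THM:N} and of Corollary~\ref{COR}}\label{S2}

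We begin with some reductions. Subtracting an affine function from $F$ changes neither the minimizers nor $\cZ$, so we assume that $F\ge0=F(0)$. We take $x_0=0$ and $\varphi(0)=0$, and we assume~\eqref{CONTACT}. Since $-u$ is a minimizer for the integrand $F(-p)$, which has the same $\cZ$, it suffices to fix $\e>0$ and prove that
\begin{equation}\label{GOAL}
u\le2\e\quad\text{a.e. in }\Omega\cap B_\delta,\text{ for some }\delta>0 .
\end{equation}

We will use the standard fact that a function $\psi\in W^{1,1}(\Omega)$ with $0\le\psi\le(u-\varphi)_+$ belongs to $W^{1,1}_0(\Omega)$. It applies to $\psi:=(u-\max\varphi)_+$. Comparing $u$ with $u-\psi$, we get $F(\nabla\psi)=0$ a.e. Since $\{F=0\}$ is bounded, the zero extension of $\psi$ is Lipschitz. Thus $u$ is bounded from above.

We decrease $R$ so that $\varphi\le\e$ in $\overline\Omega\cap B_R$, and we define
$$ v:=(u-\e)_+\ \text{ in }B_R\cap\Omega,\qquad v:=0\ \text{ in }B_R\setminus\Omega,\qquad M:=2\e+\esssup v .$$
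Applying the same fact to $v$ times a cutoff function, we see that $v\in W^{1,1}_{\rm loc}(B_R)$. Also, $F(\nabla v)\in L^1(B_R)$.

Next we regularize the integrand. The Moreau envelopes
$$E_j(p):=\min_{q\in\R^n}\{F(q)+j|p-q|^2\}$$
are convex, nonnegative and superlinear. They satisfy $E_j(0)=0$ and $D^2E_j\le2j\,\mathrm{Id}$, and they increase to $F$ locally uniformly. Let $\widehat E_j$ be the convolution of $E_j$ with an even mollifier supported in $B_{1/j}$, so that $E_j\le\widehat E_j\le E_j+1/j$, and put
$$F_j(p):=\widehat E_j(p)-\widehat E_j(0)+|p|^2/j .$$
Then $F_j$ is smooth and uniformly convex, with bounded Hessian. Moreover, $F_j(0)=0$, $F_j\to F$ locally uniformly, and
\begin{equation}\label{FJ}
F_j\ge E_i-1/j\ge-1\qquad\text{for all }j\ge i .
\end{equation}
It follows from~\eqref{FJ} and monotone convergence that, on any bounded open set,
\begin{equation}\label{LSC}
\int F(\nabla f)\le\liminf_{j\to\infty}\int F_j(\nabla f_j)\qquad\text{if }f_j\rightharpoonup f\text{ in }W^{1,1}.
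\end{equation}

We now construct the barrier. Let $K:=2^mC_0$ and $h:=Kr^m/2$, where $r>0$ is so small that $2r+3h<R$. On the torus $\T:=\R^{n-1}/4r\mathbb{Z}^{n-1}$ we consider
$$\gamma(x'):=K\dist(x',4r\mathbb{Z}^{n-1})^m,$$
which equals $K|x'|^m$ for $|x'|\le 2r$. We call $\Lambda$ its Lipschitz constant, and we set
$$ U:=\{x\in\T\times\R:\ 0<x_n+\gamma(x')<h\},\qquad w_*(x):=\frac Mh\big(x_n+\gamma(x')\big).$$
Let $V(t):=(M-t)^2/2$, and let $w_j$ be the minimizer in $w_*+H^1_0(U)$ of
\begin{equation}\label{BAR}
\int_U F_j(\nabla w)+V(w)\,dx .
\end{equation}
The term $V$ will make the comparison with $u$ strict, which is needed when $F$ is not strictly convex. We write
$$ z:=\nabla F_j(\nabla w_j),\qquad Z:=z\cdot\nabla w_j-F_j(\nabla w_j)=F_j^*(z)\ge0,$$
where $F_j^*$ is the convex conjugate. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Div z=V'(w_j)=w_j-M .
\end{equation}
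In the rest of this section, $C$ may depend on all the data fixed so far, but never on $j$.

\begin{lemma}\label{L:GRAPH}
We have $w_j\in C^\infty(U)\cap C(\overline U)$, $0\le w_j\le M$, and
\begin{equation}\label{EN}
\int_U|F_j(\nabla w_j)|\,dx\le C .
\end{equation}
Moreover, $\partial_nw_j>0$ in $U$. For $t\in(0,M)$, the set $\{w_j=t\}$ is a graph $\{x_n=g_j(x',t)\}$, where $g_j$ is smooth in $\T\times(0,M)$ and
$$-\gamma<g_j<h-\gamma,\qquad \partial_tg_j>0,\qquad|\nabla_{x'}g_j|\le\Lambda .$$
\end{lemma}

\begin{proof}
For fixed $j$, equation~\eqref{EL} is uniformly elliptic. Testing it with $(w_j-M)_+$ and $\min\{w_j,0\}$ gives $0\le w_j\le M$. Interior smoothness and continuity up to the Lipschitz boundary follow from the De Giorgi--Nash and Schauder theories, see~\cite[Chapters~6 and~8]{GT}. Comparison with $w_*$ and~\eqref{FJ} give~\eqref{EN}.

Extend $w_j$ by $0$ below $U$ and by $M$ above $U$. If $e_n>\Lambda|e'|$, translation by $e$ increases $x_n+\gamma(x')$. Hence $(w_j-w_j(\cdot+e))_+$ vanishes outside $U\cap(U-e)$. Using it as a test function in~\eqref{EL} and in the translated equation, we find that it is zero. This gives $|\nabla_{x'}w_j|\le\Lambda\,\partial_nw_j$.

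Thus $\partial_nw_j$ is a nonnegative, nontrivial solution of $\Div(D^2F_j(\nabla w_j)\nabla f)=f$ in the connected set $U$. It is positive by the strong maximum principle. The implicit function theorem gives the remaining claims.
\end{proof}

We will work in the variables $(x',t)$, with $D:=(\nabla_{x'},\partial_t)$. Note that
$$\nabla w_j=\frac{(-\nabla_{x'}g_j,\,1)}{\partial_tg_j},\qquad \partial_nw_j\,dx=dx'\,dt .$$
In these variables the integrand becomes
$$ G_j(\xi,\sigma):=\sigma F_j\Big(\frac{(-\xi,1)}{\sigma}\Big),\qquad\xi\in\R^{n-1},\ \sigma>0 .$$
This function is convex, being the perspective of a convex function. It is nonincreasing in $\sigma$, because $F_j(p)-\nabla F_j(p)\cdot p\le F_j(0)=0$. By~\eqref{FJ} and the superlinearity of $E_1$, for every $L>0$ there is $C_L$, independent of $j$, such that
\begin{equation}\label{SUPER}
G_j(\xi,\sigma)\ge L-C_L\,\sigma .
\end{equation}
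We also set
$$\Sigma:=\nabla G_j(Dg_j)=(-z',-Z).$$
The next result is the estimate on which all the proofs rest.

\begin{lemma}\label{L:STRESS}
We have
\begin{equation}\label{STRESS}
\iint_{\T\times(0,M)}\big(|G_j(Dg_j)|+|\Sigma|\big)\,dx'\,dt\le C .
\end{equation}
Furthermore, if $\chi$ is smooth and compactly supported in $\T\times(0,M)$, and $\zeta$ is Lipschitz near its support, then
\begin{equation}\label{NOETHER}
\iint\chi\,\Sigma\cdot D\zeta\,dx'\,dt=\iint\zeta\,\big(V'(t)\chi-\Sigma\cdot D\chi\big)\,dx'\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_j$ and $w_n=\partial_nw$. By~\eqref{EL}, the field
$$T:=\big(F_j(\nabla w)+V(w)\big)e_n-w_nz,$$
where $e_n$ is the last coordinate vector, is divergence free in $U$. Also,
$$T\cdot\nabla w=w_n\big(V(w)-Z\big).$$
Testing $\Div T=0$ with $(\chi\zeta)(x',w(x))$ and changing variables, we obtain
$$\iint\Sigma\cdot D(\chi\zeta)+V(t)\,\partial_t(\chi\zeta)\,dx'\,dt=0.$$
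This is~\eqref{NOETHER}, after an integration by parts in $t$.

The bound on $G_j(Dg_j)$ is~\eqref{EN}. To bound $\Sigma$, let $\tau>0$ and test $\Div T=0$ with
$$\operatorname{sign}(w_*-w)\,\big(|w_*-w|-\tau\big)_+,$$
which is Lipschitz and compactly supported in $U$. Setting $A_\tau:=\{|w_*-w|>\tau\}$, we get
\begin{equation}\label{TEST}
\int_{A_\tau}w_n\,(Z-z\cdot\nabla w_*)\,dx=\int_{A_\tau}w_nV(w)-\frac Mh\big(F_j(\nabla w)+V(w)\big)\,dx\le C .
\end{equation}
Here we used that $F_j\ge-1$, $w_n>0$ and $\int_Uw_n\,dx=M|\T|$.

The functions $F_j$ are uniformly bounded on the ball of radius $2\|\nabla w_*\|_\infty+1$. Hence $Z=F_j^*(z)\ge(2\|\nabla w_*\|_\infty+1)|z|-C$, and so
$$Z-z\cdot\nabla w_*\ge\tfrac12(Z+|z|)-C .$$
We insert this in~\eqref{TEST} and let $\tau\to0$, finding that $\int_{\{w\ne w_*\}}(Z+|z|)w_n\,dx\le C$.

On $\{w=w_*\}$ we have $\nabla w=\nabla w_*$ a.e. There $z$ and $Z$ are bounded uniformly in $j$, since the $F_j$ are locally equi-Lipschitz. This completes the proof of~\eqref{STRESS}.
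\end{proof}

We now slide the barrier along the complement of $\Omega$. The conclusion is that a failure of~\eqref{GOAL} traps its level sets in a cusp.

\begin{lemma}\label{L:CUSP}
If~\eqref{GOAL} fails, then there is a sequence $d_j\to0$ such that
\begin{equation}\label{CUSP}
-K|x'|^m\le g_j(x',t)\le K|x'|^m+d_j\qquad\text{for all }|x'|\le r,\ t\in(0,\e] .
\end{equation}
\end{lemma}

\begin{proof}
The lower bound is part of Lemma~\ref{L:GRAPH}. We assume that no sequence $d_j\to0$ gives the upper bound, and we prove~\eqref{GOAL}.

Since $g_j$ is increasing in $t$ and $\Lambda$-Lipschitz in $x'$, there are $d>0$ and $a'$, with $|a'|\le r$, such that $g_j(a',\e)\ge K|a'|^m+2d$ along a subsequence. Put
$$a:=(a',K|a'|^m+d),\qquad \mathcal{D}:=U\cap\{|x'|<r\},$$
and regard $\mathcal{D}$ as a subset of $\R^n$. From $g_j<h-\gamma$ we get $a_n+K|a'|^m<h$, so that $a\in\mathcal{D}$. Moreover, $w_j\le\e$ in a ball $B_\delta(a)\subseteq\mathcal{D}$ independent of $j$.

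By~\eqref{FJ} and~\eqref{EN}, the gradients $\nabla w_j$ are equi-integrable. Along a further subsequence, $w_j\to w$ a.e. and weakly in $W^{1,1}(\mathcal{D})$, with
\begin{equation}\label{SMALL}
0\le w\le M\ \text{ in }\mathcal{D},\qquad w\le\e\ \text{ in }B_\delta(a).
\end{equation}

Let $\widetilde v(x):=v(x-a)$. By the choice of $r$, this function is defined near $\overline{\mathcal{D}}$. Let $\Gamma$ be the union of the bottom and the lateral side of $\mathcal{D}$. By the choice of $h$, each $x\in\Gamma$ satisfies $x_n\le-\frac K2|x'|^m$, and therefore
$$x_n-a_n<-\tfrac K2\big(|x'|^m+|a'|^m\big)\le-C_0|x'-a'|^m .$$
In view of~\eqref{CONTACT}, $\widetilde v$ vanishes in a neighborhood of $\Gamma$.

Let $\widetilde v_\tau$ be a mollification of $\widetilde v$ at a small scale $\tau$. It vanishes near $\Gamma$ and does not exceed $M$, so $(\widetilde v_\tau-w_j)_+\in H^1_0(\mathcal{D})$. Denote by $J_j$ the functional~\eqref{BAR} restricted to $\mathcal{D}$, and by $J$ the same functional with $F$ in place of $F_j$. By minimality, $J_j(w_j)\le J_j(\max\{w_j,\widetilde v_\tau\})$, which is equivalent to
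$$J_j(\min\{w_j,\widetilde v_\tau\})\le J_j(\widetilde v_\tau).$$
We let $j\to\infty$, using~\eqref{LSC}. Then we let $\tau\to0$, using lower semicontinuity on the left and Jensen's inequality on the right. We obtain that $\psi:=(\widetilde v-w)_+\in W^{1,1}_0(\mathcal{D})$ and $J(\min\{w,\widetilde v\})\le J(\widetilde v)<+\infty$. That is,
\begin{equation}\label{CMP1}
\int_{\{\psi>0\}}F(\nabla w)+V(w)\,dx\le\int_{\{\psi>0\}}F(\nabla\widetilde v)+V(\widetilde v)\,dx .
\end{equation}

Extend $\psi$ by zero. Since $\psi\le\widetilde v$ in $\mathcal{D}$, the function $\psi(\cdot+a)$ vanishes outside $\Omega$ and is at most $(u-\varphi)_+$ in $\Omega$. Thus $u-\psi(\cdot+a)$ is a competitor for $u$, whence
\begin{equation}\label{CMP2}
\int_{\{\psi>0\}}F(\nabla\widetilde v)\,dx\le\int_{\{\psi>0\}}F(\nabla w)\,dx .
\end{equation}
As $V$ is strictly decreasing in $[0,M]$, inequalities~\eqref{CMP1} and~\eqref{CMP2} force $\psi=0$ a.e. By~\eqref{SMALL}, we conclude that $v\le\e$ a.e. in $B_\delta$, which is~\eqref{GOAL}.
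\end{proof}

It remains to exclude~\eqref{CUSP}. For this, we fix a nonnegative $\vartheta\in C_0^\infty((0,\e))$ with $\int\vartheta=1$.

In the plane, the plan is to cut out a strip of width $2\rho$ around the vertex and to join the two remaining halves. The strip carries much more energy than $\rho$, while Lemma~\ref{L:STRESS} shows that closing the gap costs at most $C\rho$.

\begin{proof}[Proof of Theorem~\ref{THM:2}]
Here $m=1$, and we write $y$ for $x'$. Suppose that~\eqref{GOAL} fails, so that~\eqref{CUSP} holds. Fix an even function $\eta\in C_0^\infty((-r,r),[0,1])$ with $\eta=1$ in $[-r/2,r/2]$, and let $\chi(y,t):=\eta(y)\vartheta(t)$.

Given $\rho\in(0,r/2)$, choose $j$ with $d_j\le\rho$ and write $g=g_j$, $G=G_j$. Define
$$\widetilde g(y,t):=\begin{cases}g(y+\rho,t)+g(-\rho,t)&\text{if }y\ge0,\\ g(y-\rho,t)+g(\rho,t)&\text{if }y\le0.\end{cases}$$
The two expressions agree at $y=0$, so $\widetilde g$ is locally Lipschitz. By Lemma~\ref{L:GRAPH} and~\eqref{CUSP},
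$$|\widetilde g-g|\le(\Lambda+K+1)\rho\qquad\text{on the support of }\chi .$$
The convexity of $G$, together with~\eqref{NOETHER} for $\zeta:=\widetilde g-g$ and with~\eqref{STRESS}, gives
\begin{equation}\label{P1}
\iint\chi\,\big(G(D\widetilde g)-G(Dg)\big)\ge\iint\chi\,\Sigma\cdot D(\widetilde g-g)\ge-C\rho .
\end{equation}
Here and below, $C$ is also independent of $\rho$.

On the other hand, the terms $g(\mp\rho,t)$ do not depend on $y$ and are increasing in $t$. Since $G$ is nonincreasing in its last variable,
$$G\big(D\widetilde g(y,t)\big)\le G\big(Dg(y\pm\rho,t)\big)\qquad\text{for }\pm y>0 .$$
Changing variables, and using that $\big|\eta(|y|-\rho)-\eta(y)\big|\le C\rho$ and~\eqref{STRESS}, we find that
\begin{equation}\label{P2}
\iint\chi\,G(D\widetilde g)\le\iint_{\{\rho<|y|<2r\}}\eta(|y|-\rho)\,\vartheta(t)\,G(Dg)\le\iint_{\{|y|>\rho\}}\chi\,G(Dg)+C\rho .
\end{equation}
From~\eqref{P1} and~\eqref{P2},
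$$\iint_{\{|y|<\rho\}}\vartheta(t)\,G(Dg)\le C_1\rho,$$
with $C_1>0$ independent of $\rho$ and $j$.

For $|y|<\rho$, we have $\int_0^\e\partial_tg\,dt\le(2K+1)\rho$, by~\eqref{CUSP}. Hence~\eqref{SUPER} bounds the last double integral from below by $2\rho\,(L-CC_L\rho)$. Taking $L:=C_1$ and then $\rho$ small, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:N}]
Again we suppose that~\eqref{GOAL} fails, so that~\eqref{CUSP} holds.

\smallskip
\emph{Case} (i): $m=n-1$. We show that the component $Z$ of the stress cannot be integrable in the cusp. Let
$$\cZ_j(s):=\min_{|p|=s}\big(\nabla F_j(p)\cdot p-F_j(p)\big).$$
The quantity in brackets is nondecreasing along rays, so $Z\ge\cZ_j(s)$ wherever $|\nabla w_j|\ge s$. If $p_j\to p$, then $\nabla F_j(p_j)$ is bounded and its limit points belong to $\partial F(p)$. Therefore $\liminf_j\cZ_j(s)\ge\cZ(s)$.

Fix $x'$ with $0<|x'|\le r$. For large $j$, \eqref{CUSP} gives
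$$\int_0^\e\partial_tg_j(x',t)\,dt\le3K|x'|^{n-1}.$$
By Chebyshev's inequality, on a subset of $(0,\e)$ of measure at least $\e/2$ we have
$$|\nabla w_j|\ge\frac1{\partial_tg_j}\ge\frac{c}{|x'|^{n-1}},\qquad\text{where }c:=\frac{\e}{6K}.$$
It follows that
$$\liminf_{j\to\infty}\int_0^\e Z\,dt\ge\frac\e2\,\cZ\big(c|x'|^{1-n}\big).$$
We integrate in $x'$, using Fatou's lemma and~\eqref{STRESS}, and substitute $s=c|x'|^{1-n}$. If $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$, this gives
$$+\infty>\int_{\{|x'|<r\}}\cZ\big(c|x'|^{1-n}\big)\,dx'=c\,\omega_{n-1}\int_{cr^{1-n}}^\infty\frac{\cZ(s)}{s^2}\,ds ,$$
against~\eqref{H}.

\smallskip
\emph{Case} (ii): $m=n$. We show that the mean energy density stays bounded on dyadic annuli. Fix a smooth probability density $\eta$, compactly supported in $\{1/2<|x'|<1\}$. For $k\ge0$ set
$$\rho_k:=2^{-k}r,\qquad A_k:=\{\rho_k/2<|x'|<\rho_k\}\times(0,\e),\qquad\chi_k(x',t):=\rho_k^{1-n}\,\eta(x'/\rho_k)\,\vartheta(t).$$
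Given $N\ge1$, choose $j$ with $d_j\le\rho_N^n$ and write $g=g_j$, $G=G_j$. For $k\le N$, we have on $A_k$
$$|g|\le C\rho_k^n,\qquad\chi_k\le C\rho_k^{1-n},\qquad|D\chi_k|\le C\rho_k^{-n},$$
with $C$ independent of $k$ and $N$. Define
$$P_k=(\xi_k,\sigma_k):=\iint\chi_k\,Dg=-\iint g\,D\chi_k,\qquad \mathcal{E}_k:=\iint\chi_k\,G(Dg).$$
Then $|P_k|\le C\rho_k^{n-1}$ and $\sigma_k>0$. Also, $G(P_k)\le\mathcal{E}_k$ by Jensen's inequality. By convexity,
$$G(Dg)\le G(P_k)+\Sigma\cdot(Dg-P_k)\le \mathcal{E}_k+\Sigma\cdot Dg+C\rho_k^{n-1}|\Sigma| .$$
We integrate against $\chi_{k+1}$ and apply~\eqref{NOETHER} with $\zeta:=g$. For $k<N$, this yields
$$\mathcal{E}_{k+1}\le \mathcal{E}_k+C\iint_{A_{k+1}}(1+|\Sigma|).$$
The sets $A_k$ are disjoint, and $\mathcal{E}_0\le C$ by~\eqref{STRESS}. Summing and using~\eqref{STRESS} again, we get $\mathcal{E}_N\le C_1$, with $C_1$ independent of $N$. But~\eqref{SUPER} gives
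$$\mathcal{E}_N\ge G(P_N)\ge L-CC_L\,\rho_N^{n-1}.$$
Taking $L>C_1$ and then $N$ large, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
By~\eqref{F}, the set of minimizers is nonempty and weakly compact in $W^{1,1}(\Omega)$. It is closed under pointwise maximum and minimum, since
$$I(\max\{u_1,u_2\})+I(\min\{u_1,u_2\})=I(u_1)+I(u_2).$$
Hence a minimizer $u$ with the largest integral is the largest minimizer.

By Theorem~\ref{THM:2} or Theorem~\ref{THM:N}(i), $u$ attains the datum at every boundary point. Since $\partial\Omega$ is compact and $\varphi$ is continuous,
$$\omega_u(\delta):=\sup_{x_0\in\partial\Omega}\ \esssup_{\Omega\cap B_\delta(x_0)}|u-\varphi(x_0)|\longrightarrow0\qquad\text{as }\delta\to0 .$$
For small $e\ne0$, let $O:=\Omega\cap(\Omega-e)$, and define in $O$
$$\psi:=\big(u(\cdot+e)-u-2\omega_u(2|e|)\big)_+ .$$
If $x\in O$ and $\dist(x,\partial O)<|e|$, then $x$ and $x+e$ lie within distance $2|e|$ of a common point of $\partial\Omega$. So $\psi$ has compact support in $O$, and we extend it by zero.

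Comparing $u$ with $u-\psi(\cdot-e)$, we see that
$$\int_{\{\psi>0\}}F\big(\nabla u(x+e)\big)\,dx\le\int_{\{\psi>0\}}F\big(\nabla u(x)\big)\,dx .$$
This says that $u+\psi$ is a minimizer, and thus $\psi=0$. Exchanging $e$ with $-e$, we get $|u(\cdot+e)-u|\le2\omega_u(2|e|)$ a.e. in $O$. Hence $u$ has a continuous representative in $\Omega$, which extends continuously by $\varphi$ to $\partial\Omega$. The smallest minimizer is treated in the same way.
\end{proof}

\section{Proof of Theorem~\ref{THM:EX}}\label{S3}

At the scales dictated by $F$, the set $S:=\{x_n\le-|x'|^m\}$ looks like a thin needle. We run a De Giorgi iteration on cylinders which shrink to its tip. Let
$$\rho_k:=2^{-k},\qquad\ell_k:=\rho_k^{\beta/\alpha},\qquad s_k:=\ell_k^{1/m},\qquad Q_k:=\{|x'|<\rho_k,\ |x_n|<\ell_k\}.$$
Then $S\cap Q_k\subseteq\{|x'|\le s_k\}$, and $s_k/\rho_k=2^{-\mu k}$ with $\mu:=\frac{\beta}{m\alpha}-1>0$.

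Fix $\eta\in C^\infty(\R,[0,1])$ with $\eta=0$ in $(-\infty,2]$ and $\eta=1$ in $[3,+\infty)$, and set $\eta_k(x):=\eta(|x'|/s_k)$. With
$$\theta:=\max\{2^{-\beta},\,2^{-\mu(n-1-\beta)}\}<1,$$
we have
\begin{equation}\label{NEEDLE}
\int_{Q_k}\big(1+|\nabla\eta_k|^\beta\big)\,dx\le C\theta^k\rho_k^{-\beta}|Q_k|,\qquad|Q_k\cap\{\eta_k<1\}|\le C\theta^k|Q_k| .
\end{equation}
In this section, $C$ depends only on $n$, $m$, $\alpha$, $\beta$ and $\eta$.

\begin{proof}[Proof of Theorem~\ref{THM:EX}]
Let $N$ be a large integer, to be chosen. Rounding the edges of $Q_N\setminus S$, we obtain a domain $\Omega$, smooth away from the origin, with
$$Q_{N+1}\setminus S\subseteq\Omega\subseteq Q_N\setminus S .$$
We take $\varphi:=\eta_N$, so that $\varphi(0)=0$. Since $F$ is strictly convex and has its minimum at $0$, the minimizer $u$ is unique and satisfies $0\le u\le1$. For $k\ge N$, let
$$t_k:=\frac12+\frac1{2(k-N+1)},\qquad Y_k:=\frac{|\Omega\cap Q_k\cap\{u<t_k\}|}{|Q_k|}.$$

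Put $\psi_N:=\varphi$. For $k>N$, put $\psi_k:=t_k\eta_k\chi_k$, where $\chi_k\in C_0^\infty(Q_k,[0,1])$ equals $1$ in $Q_{k+1}$ and satisfies $\rho_k|\nabla_{x'}\chi_k|+\ell_k|\partial_n\chi_k|\le C$. For $k>N$, $\psi_k$ has compact support in $\Omega$. Hence, for all $k\ge N$,
$$\zeta_k:=(\psi_k-u)_+\in W^{1,1}_0(\Omega\cap Q_k),\qquad|\{\zeta_k>0\}|\le Y_k|Q_k| .$$
Comparing $u$ with $u+\zeta_k$, we get $\int_{\{\zeta_k>0\}}F(\nabla u)\le\int_{\{\zeta_k>0\}}F(\nabla\psi_k)$.

Let $\widehat\zeta_k(y):=\zeta_k(\rho_ky',\ell_ky_n)$, extended by zero. Since $\ell_k^\alpha=\rho_k^\beta$, the last inequality and~\eqref{NEEDLE} give
$$\int|\nabla_{y'}\widehat\zeta_k|^\beta+|\partial_n\widehat\zeta_k|^\alpha\,dy\le\begin{cases}C\theta^N&\text{if }k=N,\\ C(Y_k+\theta^k)&\text{if }k>N.\end{cases}$$
Using H\"older's inequality for $k=N$, and Young's inequality on $\{\widehat\zeta_k>0\}$ for $k>N$, we deduce that
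\begin{equation}\label{GRAD}
\|\nabla\widehat\zeta_N\|_{L^1}\le C\theta^{N/\beta},\qquad\|\nabla\widehat\zeta_k\|_{L^1}\le C(Y_k+\theta^k)\quad\text{for }k>N .
\end{equation}

On $\Omega\cap Q_{k+1}\cap\{u<t_{k+1}\}\cap\{\eta_k=1\}$ we have $\zeta_k>t_k-t_{k+1}\ge1/(Ck^2)$. The Sobolev inequality and~\eqref{NEEDLE} thus yield
\begin{equation}\label{ITER}
Y_{k+1}\le C\big(k^2\|\nabla\widehat\zeta_k\|_{L^1}\big)^{\frac n{n-1}}+C\theta^k\qquad\text{for all }k\ge N .
\end{equation}

Fix $\lambda\in(\theta^{1/\beta},1)$. If $k=N$, or if $k>N$ and $Y_k\le\lambda^k$, then~\eqref{GRAD} and~\eqref{ITER} give
$$Y_{k+1}\le Ck^4\lambda^{\frac{kn}{n-1}}+C\theta^k\le\lambda^{k+1},$$
provided that $N$ is large enough. By induction, $Y_k\to0$.

Since $|\Omega\cap Q_k|\ge|Q_k|/2$ for $k>N$, the set $\{u\ge1/2\}$ has positive measure in every neighborhood of the origin. As $\varphi(0)=0$, the datum is not attained there.
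\end{proof}

\begin{thebibliography}{BMSV18}

\bibitem[BBM18]{BBM18} L. Beck, M. Bul\'{\i}\v{c}ek, E. Maringov\'a, \emph{Globally Lipschitz minimizers for variational problems with linear growth}, ESAIM Control Optim. Calc. Var. 24 (2018); arXiv:1609.07601.

\bibitem[Bou10]{Bou10} P. Bousquet, \emph{Boundary continuity of solutions to a basic problem in the calculus of variations}, Adv. Calc. Var. 3 (2010), 1--27.

\bibitem[Bou11]{Bou11} P. Bousquet, \emph{Continuity of solutions of a problem in the calculus of variations}, Calc. Var. Partial Differential Equations 41 (2011), 413--433.

\bibitem[BMT08]{BMT08} P. Bousquet, C. Mariconda, G. Treu, \emph{H\"older continuity of solutions to a basic problem in the calculus of variations}, C. R. Math. Acad. Sci. Paris 346 (2008), 1301--1305.

\bibitem[BMSV18]{BMSV18} M. Bul\'{\i}\v{c}ek, E. Maringov\'a, B. Stroffolini, A. Verde, \emph{A boundary regularity result for minimizers of variational integrals with nonstandard growth}, Nonlinear Anal. 177 (2018); arXiv:1802.09934.

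\bibitem[Cla05]{Cla05} F. Clarke, \emph{Continuity of solutions to a basic problem in the calculus of variations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 511--530.

\bibitem[DM09]{DM09} M. Degiovanni, M. Marzocchi, \emph{On the Euler--Lagrange equation for functionals of the calculus of variations without upper growth conditions}, SIAM J. Control Optim. 48 (2009), 2857--2870.

\bibitem[DG15]{DG15} E. DiBenedetto, U. Gianazza, \emph{A Wiener-type condition for boundary continuity of quasi-minima of variational integrals}, arXiv:1504.01600.

\bibitem[DSV23]{DSV23} S. Dipierro, O. Savin, E. Valdinoci, \emph{Boundary continuity of nonlocal minimal surfaces in domains with singularities and a problem posed by Borthagaray, Li, and Nochetto}, arXiv:2305.15271.

\bibitem[Gia87]{Gia87} M. Giaquinta, \emph{Growth conditions and regularity, a counterexample}, Manuscripta Math. 59 (1987), 245--248.

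\bibitem[GT01]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[Kar19]{Kar19} A. Karppinen, \emph{Global continuity and higher integrability of a minimizer of an obstacle problem under generalized Orlicz growth conditions}, arXiv:1908.06615.

\bibitem[Mar91]{Mar91} P. Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations 90 (1991), 1--30.

\bibitem[MT09]{MT09} C. Mariconda, G. Treu, \emph{H\"older regularity for a classical problem of the calculus of variations}, Adv. Calc. Var. 2 (2009), 311--320.

\bibitem[MT11]{MT11} C. Mariconda, G. Treu, \emph{A Haar--Rado type theorem for minimizers in Sobolev spaces}, ESAIM Control Optim. Calc. Var. 17 (2011), 1133--1143.

\end{thebibliography}

\end{document}
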